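\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\kb}{{\bar k}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[The Carlitz--Wan theorem in several variables]
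{Cohomology at infinity and the Carlitz--Wan theorem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Carlitz--Wan theorem says that the degree of an exceptional polynomial over $\FF_q$ is prime to $q-1$. We show that this fails for polynomial maps of affine $n$-space as soon as $n\geq 2$. For $n\geq 7$, the separable degrees of exceptional maps are exactly the positive integers not congruent to $2$ modulo $4$. For finite maps the restriction reappears in every dimension: a prime dividing $q-1$ cannot divide the degree, provided it does not divide the degree of the constant field extension. The proof is based on the action of Frobenius on the torsion in the cohomology at infinity. For maps whose leading forms vanish simultaneously only at the origin, we prove the full Carlitz--Wan statement.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

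Let $k=\FF_q$ be a finite field of characteristic $p$, with $\kb$ an algebraic closure and $k_m\subset \kb$ the extension of degree $m$. Let
$$f=(f_1,\dots,f_n):\A^n\to \A^n$$
be a polynomial map defined over $k$. We denote its source by $X$ and its target by $Y$ when they have to be distinguished. The map $f$ is called {\em exceptional} if it permutes $k_m^n$ for infinitely many $m$. Such a map is dominant, and we write $d$ for its separable degree, that is, the number of points in a general geometric fiber.

For $n=1$, Carlitz conjectured that a separable exceptional polynomial in odd characteristic has odd degree. This was proved by Fried, Guralnick and Saxl in \cite{FGS}. Wan \cite{W} proposed the stronger statement
\begin{equation}
\label{eq:CW}
\gcd(d,q-1)=1,
\end{equation}
which was proved by Lenstra, see \cite{CF}. Lenstra's argument is local, and rests on the fact that a polynomial is totally ramified at infinity.

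The description of exceptional maps in terms of monodromy groups is available in all dimensions, see Fried \cite{F} and Guralnick, Tucker and Zieve \cite{GTZ}. The classical examples in several variables, namely the products of exceptional polynomials and the Chebyshev maps of Lidl and Wells \cite{LW}, satisfy \eqref{eq:CW}. However, for $n\geq 2$ there is in general no totally ramified place to which the local argument could be applied. As far as we know, it has not been decided whether \eqref{eq:CW} holds in several variables, nor which degrees occur.

\bigskip

In this paper we show that \eqref{eq:CW} fails for all $n\geq 2$, and that for $n$ large the list of degrees does not depend on $q$.

\begin{thm}
\label{thm1}
For any finite field $k$, the following hold.

\noindent (i) The separable degree $d$ of an exceptional map $f:\A^n\to\A^n$ satisfies $d\not\equiv 2 \pmod 4$.

\noindent (ii) For $n\geq 7$, every positive integer $d\not\equiv 2\pmod 4$ is the separable degree of an exceptional map $\A^n\to\A^n$.

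\noindent (iii) Let $d\not\equiv 2\pmod 4$. If $q$ is even, or if the exponent of $2$ in $d$ is even, then $d$ is the degree of a separable exceptional map $\A^n\to\A^n$ for every $n\geq 2$.
\end{thm}

In particular Carlitz's original statement is false in two variables over every field of odd order. A single map with integer coefficients which shows this for many $q$ is given in Example \ref{ex2}.

On the other hand, a nonconstant polynomial in one variable is a finite morphism, so one may ask the same question for finite maps only. Here the answer is quite different. Let $k_e$ be the algebraic closure of $k$ in the normal closure of the extension $k(X)/k(Y)$. We call $e$ the {\em constant field degree} of $f$.

\begin{thm}
\label{thm2}
Let $f:\A^n\to\A^n$ be a finite exceptional map over $k$, and let $\ell$ be a prime dividing $q-1$. If $\ell$ does not divide $e$, then $\ell$ does not divide $d$.
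\end{thm}

No assumption is made on the ramification of $f$, which may be wild, or on its behaviour at infinity. The second part of the next statement is a version which does not mention $e$.

\begin{cor}
\label{cor1}
Let $f:\A^n\to\A^n$ be a finite map over $k$, of separable degree $d$.

\noindent (i) If $f$ is exceptional, then $\gcd(d,q-1)=1$ in each of the following cases: $e$ is prime to $d$; $e$ is a prime power; $d$ is prime.

\noindent (ii) Let $\ell\ne p$ be a prime dividing $d$. Then, for all sufficiently large $j$, the map $f$ does not permute the points of $\A^n$ over the cyclotomic extension $k(\mu_{\ell^j})$.
\end{cor}

The hypothesis on $e$ is not needed for the following class of finite maps, which for $n=1$ consists of all nonconstant polynomials.

\begin{thm}
\label{thm3}
Give the variables positive integer weights $w_1,\dots,w_n$, and let $d_i$ be the weighted degree of $f_i$. Assume that the origin is the only common zero in $\kb^n$ of the leading forms of $f_1,\dots,f_n$. If $f$ is exceptional, then for any prime $\ell$ dividing $q-1$ and any $a\geq 1$ one has
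$$|\{i~:~\ell^a \mid d_i\}|=|\{i~:~\ell^a\mid w_i\}|.$$
In particular $\gcd(d,q-1)=1$.
\end{thm}

\begin{rk}
\label{rem1}
(i) We do not know whether the hypothesis $\ell\nmid e$ can be removed from Theorem \ref{thm2}. Thus \eqref{eq:CW} is not proved here for all finite maps. The point where the hypothesis enters is explained in Remark \ref{rem2}.

(ii) Theorem \ref{thm2} is false without finiteness, see Example \ref{ex2}. It is also false for finite maps from $\A^2$ to a normal affine cone, see Example \ref{ex1}.
\end{rk}

In the proof of Theorem \ref{thm2}, the inertia group at infinity is replaced by the $\ell$-adic cohomology of the ``sphere at infinity'' of $\A^n$, with coefficients in the quotient sheaf $f_*\Z_\ell/\Z_\ell$. This cohomology is the finite group $\Z_\ell/d$. We show that the Brauer trace of Frobenius on it depends only on the character of the monodromy representation, and in fact only on the values of this character on the Frobenius coset. For an exceptional map these values are zero. The independence of the lattice comes from a form of Laumon's comparison \cite{La} between ordinary and compactly supported cohomology.

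\section{Monodromy groups of exceptional maps} \label{sec2}

Let $f:X\to Y$ be a dominant morphism between normal geometrically integral $k$-varieties of the same dimension. Let $K$ be the separable closure of $k(Y)$ in $k(X)$, so that $d=[K:k(Y)]$, and let $\Omega$ be the Galois closure of $K/k(Y)$. The algebraic closure of $k$ in $\Omega$ is $k_e$. We set
$$A=\Gal(\Omega/k(Y)), \qquad G=\Gal(\Omega/k_e(Y)),\qquad B=\Gal(\Omega/K).$$
Then $A/G=\Gal(k_e/k)$ is cyclic of order $e$. We denote by $A_m$ the coset of $G$ which acts on $k_e$ by $x\mapsto x^{q^m}$.

The group $A$ acts faithfully on the set $S=A/B$, of cardinality $d$. Since $X$ is geometrically integral, $G$ is transitive on $S$. For $a\in A$, let $\fix(a)$ be the number of fixed points of $a$ in $S$. An orbit of $G$ on $S\times S$, other than the diagonal, will be called a {\em nontrivial orbital}. The group $A/G$ permutes the nontrivial orbitals.

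Finally, let $\pi:Z\to Y$ be the normalization of $Y$ in $\Omega$. If $f$ is finite, it factors as $X\to Z/B\to Y$, where the first map is a universal homeomorphism. For arbitrary $f$ the same is true over a dense open subset of $Y$.

The next two statements are well known, see \cite{F}, \cite{FGS}, \cite{GTZ}. We include the short proofs in the form that we need.

\begin{lem}
\label{lem1}
Let a finite group act on a finite set $\Delta$. Let $N$ be a subgroup and $\varphi$ an element normalizing $N$. Then the average number of fixed points in $\Delta$ of the elements of $N\varphi$ is equal to the number of $N$-orbits in $\Delta$ which are stable under $\varphi$.
\end{lem}

\proof
For $s\in\Delta$, the number of $g\in N$ with $g\varphi s=s$ is $|N|/|Ns|$ if the orbit $Ns$ is stable under $\varphi$, and is zero otherwise. It remains to sum over $s$.
\endproof

Applying the lemma to $S$ and to $S\times S$, we see that for any coset $\gamma\in A/G$ the average of $(\fix(a)-1)^2$ over $a\in\gamma$ is the number of nontrivial orbitals fixed by $\gamma$. Hence
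\begin{equation}
\label{eq:orb}
\fix(a)=1 \text{ for all } a\in\gamma \quad\Longleftrightarrow\quad \gamma \text{ fixes no nontrivial orbital}.
\end{equation}
A coset with these properties will be called {\em exceptional}. The condition on the right shows that if some coset is exceptional, then so is every generator of $A/G$.

\begin{prop}
\label{prop1}
(i) If $m$ is sufficiently large and $f:X(k_m)\to Y(k_m)$ is bijective, then the coset $A_m$ is exceptional.

\noindent (ii) If $f$ is finite and $A_m$ is exceptional, then $f:X(k_m)\to Y(k_m)$ is bijective.
\end{prop}

\proof
(i) Let $U\subset Y$ be a dense open set over which $\pi$ is \'etale and $f$ is finite. By the Chebotarev density theorem, for $m$ large every $a\in A_m$ is a Frobenius element of some point $y\in U(k_m)$. Such a point has exactly $\fix(a)$ preimages in $X(k_m)$.

(ii) Let $y\in Y(k_m)$ and choose a geometric point of $Z$ above $y$. Its inertia group $I$ is contained in $G$, and is normalized by a corresponding Frobenius element $\varphi\in A_m$. The geometric fiber of $f$ over $y$ is the set of $I$-orbits in $S$, and its $k_m$-points are the orbits stable under $\varphi$. Since $I\varphi\subset A_m$, Lemma \ref{lem1} shows that there is exactly one such orbit.
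\endproof

A hypersurface in $\A^n$ has $O(q^{m(n-1)})$ points over $k_m$, so an exceptional map of $\A^n$ is indeed dominant. By Proposition \ref{prop1} (i), all the generators of $A/G$ are then exceptional cosets.

\subsection{Proof of Theorem \ref{thm1} (i)} \label{subsec1}

\proof
Suppose that $d\equiv 2\pmod 4$. Let $s\in S$ be the point with stabilizer $B$, put $H=B\cap G$, and let $Q$ be a Sylow $2$-subgroup of $H$. We have $A=GB$, and $B=HN_B(Q)$ by the Frattini argument. Hence there is an element $\varphi\in A_1$ which fixes $s$ and normalizes $Q$.

Let $N=N_G(Q)$. Since $[G:H]=d$, the group $Q$ has index $2$ in a Sylow $2$-subgroup of $G$, and the latter is therefore contained in $N$. So the order of $N/Q$ is twice an odd number, and $N/Q$ has a unique subgroup $M/Q$ of index $2$. The group $M$ is normalized by $\varphi$. It contains $N\cap H$, because $(N\cap H)/Q$ has odd order.

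It follows that the orbit $\Delta=Ns$ is the union of two $M$-orbits, each stable under $\varphi$. For $g\in N\setminus M$, the element $g\varphi$ interchanges them, and so has no fixed point in $\Delta$. By Lemma \ref{lem1}, the elements of $N\varphi$ have on average one fixed point in $\Delta$. Thus some element of $N\varphi\subset A_1$ has at least two fixed points. This is impossible, since $A_1$ is exceptional.
\endproof

\section{Torsion in the cohomology at infinity} \label{sec3}

In this section $Y=\A^n$ and $\ell$ is a prime dividing $q-1$. Let $E\subset\overline\Q_\ell$ be a finite extension of $\Q_\ell$, with ring of integers $\CO$ and residue field $\kappa$. All sheaves are constructible \'etale $\CO$-sheaves on varieties over $k$. Cohomology is always taken over $\kb$, and is endowed with the action of the geometric Frobenius $F$.

Let $j:Y\to\PP^n$ be the standard embedding and $i:D\to\PP^n$ the hyperplane at infinity, given by $y_0=0$. For a sheaf $\F$ on $Y$ we set
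$$H^a_\infty(\F)=H^a(D,i^*Rj_*\F).$$
These are finitely generated $\CO$-modules, and there is an $F$-equivariant exact sequence
\begin{equation}
\label{eq:link}
\dots\to H^a_c(Y,\F)\to H^a(Y,\F)\to H^a_\infty(\F)\to H^{a+1}_c(Y,\F)\to\dots
\end{equation}

Let $M$ be a finite $\CO$-module with an $\CO$-linear automorphism $F$. Choose an $F$-stable filtration of $M$ whose graded pieces are $\kappa$-vector spaces. The {\em Brauer trace} $\beta(M)\in\overline\Q_\ell$ is the sum of the Teichm\"uller lifts of the eigenvalues of $F$ on these pieces, counted with multiplicity. By the Jordan--H\"older theorem it is independent of the filtration, and it is additive in exact sequences. We will use two further properties, both immediate from the definition. Since $q\equiv 1\pmod\ell$, the Tate twists satisfy
\begin{equation}
\label{eq:tate}
\beta(M(r))=\beta(M) \quad \text{for all } r\in\Z.
\end{equation}
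Moreover, if $\zeta\in\CO$ is a root of unity of order prime to $\ell$, then
\begin{equation}
\label{eq:twist}
\beta(M,\zeta F)=\zeta\,\beta(M,F).
\end{equation}

\begin{definition}
\label{def1}
A sheaf $\F$ on $Y$ is {\em finite at infinity} if all the groups $H^a_\infty(\F)$ are finite. In this case we set
$$\tau(\F)=\sum_a(-1)^a\beta(H^a_\infty(\F)).$$
\end{definition}

The invariant $\tau$ is additive in short exact sequences. The following result is a variant, with finite coefficients, of the theorem of Laumon \cite{La}, and the proof follows his method.

\begin{prop}
\label{prop2}
If $\F$ is killed by a power of $\ell$, then $\tau(\F)=0$.
\end{prop}

\proof
By additivity we may assume that $\F$ is a sheaf of $\kappa$-vector spaces. The hyperplane $D$ is stratified by the cells
$$D_r=\{y_0=\dots=y_{r-1}=0,~y_r\ne 0\},\qquad 1\leq r\leq n.$$
It is therefore enough to prove, for each $r$, that
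\begin{equation}
\label{eq:cell}
\sum_a(-1)^a\beta\big(H^a_c(D_r,i^*Rj_*\F)\big)=0.
\end{equation}

On the chart $y_r\ne 0$, the divisor $D$ is the zero fiber of the function $t=y_0/y_r$. Let $\Gamma$ be the absolute Galois group of the fraction field of the henselization of $k[t]$ at $t=0$, and let $I\subset\Gamma$ be the inertia group. Let $R\psi_t\F$ be the complex of nearby cycles. On this chart one has $i^*Rj_*\F=R\Gamma(I,R\psi_t\F)$, see \cite[Exp. XIII]{SGA7}. Hence there is an $F$-equivariant spectral sequence
$$H^a(I,M^b)\Rightarrow H^{a+b}_c(D_r,i^*Rj_*\F),\qquad M^b=H^b_c(D_r,R\psi_t\F).$$
The nearby cycles are constructible, see \cite[Th. finitude, 3.2]{SGA45}, so the $M^b$ are finite dimensional continuous representations of $\Gamma$ over $\kappa$. Thus \eqref{eq:cell} will follow if we show that
\begin{equation}
\label{eq:inertia}
\sum_a(-1)^a\beta(H^a(I,M))=0
\end{equation}
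for every such representation $M$. By additivity again, we may take $M$ irreducible.

Let $P$ be the kernel of the canonical surjection $I\to\Z_\ell(1)$. It is normal in $\Gamma$, and its order is prime to $\ell$. Hence $H^a(I,M)=H^a(\Z_\ell(1),M^P)$, and $M^P$ is either $0$ or $M$. In the first case there is nothing to prove. In the second case $I$ acts on $M$ through an $\ell$-group, so $M^I\ne 0$, and $M^I=M$ by irreducibility. Then $H^0(I,M)=M$ and $H^1(I,M)=M(-1)$, while the other groups vanish. Now \eqref{eq:inertia} follows from \eqref{eq:tate}.
\endproof

A morphism of sheaves will be called an {\em isogeny} if its kernel and cokernel are killed by a power of $\ell$. Proposition \ref{prop2} and additivity give the following.

\begin{cor}
\label{cor2}
Let $\F\to\F'$ be an isogeny. If one of the two sheaves is finite at infinity, then so is the other, and $\tau(\F)=\tau(\F')$.
\end{cor}

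We now compute $\tau$ in the case of interest.

\begin{prop}
\label{prop3}
Let $f:\A^n\to\A^n$ be a finite map of separable degree $d$, and let $\K$ be the cokernel of the natural inclusion $\CO\to f_*\CO$. Then $\K$ is finite at infinity and
$$\tau(\K)=-\length_\CO(\CO/d\CO).$$
\end{prop}

\proof
Since $f$ is finite, the cohomology of $f_*\CO$, with or without compact supports, is that of the constant sheaf on $X$. The only nonzero groups for $\A^n$ are $H^0=\CO$ and $H_c^{2n}=\CO(-n)$. The map $f^*$ is the identity on the first, and is multiplication by $\deg f$ on the second. Moreover $\deg f/d$ is a power of $p$, hence a unit in $\CO$.

It follows that $H^*(Y,\K)=0$, and that $H^*_c(Y,\K)$ reduces to $(\CO/d\CO)(-n)$ in degree $2n$. By \eqref{eq:link}, we get
$$H^{2n-1}_\infty(\K)=(\CO/d\CO)(-n),$$
and $H^a_\infty(\K)=0$ for $a\ne 2n-1$. We conclude using \eqref{eq:tate}.
\endproof

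\section{Finite exceptional maps} \label{sec4}

We keep the notation $A$, $G$, $B$, $S$ and $\pi:Z\to Y$ of section \ref{sec2}.

\subsection{Proof of Theorem \ref{thm2}} \label{subsec2}

\proof
Choose the field $E$ of section \ref{sec3} so that all the irreducible representations of $A$ are defined over $E$. For an $\CO[A]$-lattice $N$, consider the sheaf
$$\F(N)=(\pi_*\CO\otimes_\CO N)^A$$
on $Y$. The functor $N\mapsto\F(N)$ is additive and $\CO$-linear. One has $\F(\CO)=\CO$ for the trivial representation. Since $X\to Z/B$ is a universal homeomorphism, one also has
$$\F(\CO[S])=(\pi_*\CO)^B=f_*\CO.$$

If $\ell^cN\subset N'\subset N$ are two lattices, there are maps between $\F(N)$ and $\F(N')$ in both directions, whose composites are multiplication by $\ell^c$. So these maps are isogenies. By Corollary \ref{cor2}, whether $\F(N)$ is finite at infinity depends only on the character of $N$, and so does the value $\tau(\F(N))$ when it is defined.

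Let $\Sigma$ be the set of irreducible characters $\psi$ of $A$ such that $\F(N)$ is finite at infinity when $N$ has character $\psi$. For $\psi\in\Sigma$, put $\tau(\psi)=\tau(\F(N))$. We extend $\tau$ linearly to the $\overline\Q_\ell$-vector space $R$ of class functions on $A$ with basis $\Sigma$. Every lattice contains a direct sum of lattices in irreducible representations as a sublattice of finite index. Hence, if $\F(N)$ is finite at infinity, the character $\chi_N$ lies in $R$, and $\tau(\chi_N)=\tau(\F(N))$.

We apply this to the lattice $N_0\subset\CO[S]$ of vectors with coordinate sum zero. Its character is
$$\chi(a)=\fix(a)-1.$$
The sublattice $\CO\oplus N_0$ has finite index in $\CO[S]$, so the natural map $\F(N_0)\to\K$ is an isogeny. Proposition \ref{prop3} shows that $\chi\in R$ and that
\begin{equation}
\label{eq:first}
\tau(\chi)=-\length_\CO(\CO/d\CO).
\end{equation}

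Next we compute $\tau(\chi)$ in a different way. A character $\theta:A/G\to\CO^\times$ corresponds to a rank one sheaf $\CL_\theta=\F(\theta)$ which is pulled back from $\operatorname{Spec}k$ and is trivial on $Z$. By the projection formula,
$$\F(N\otimes\theta)=\F(N)\otimes\CL_\theta.$$
There is a generator $\gamma$ of $A/G=\Gal(k_e/k)$, the class of the Frobenius or of its inverse according to the convention used, such that $F$ acts on $\CL_\theta$ by $\theta(\gamma)$ for all $\theta$. Thus twisting $N$ by $\theta$ does not change the modules $H^a_\infty(\F(N))$, and multiplies $F$ by $\theta(\gamma)$. In particular $\Sigma$ and $R$ are stable under multiplication by $\theta$. Since $\ell\nmid e$, the root of unity $\theta(\gamma)$ has order prime to $\ell$, and \eqref{eq:twist} gives
\begin{equation}
\label{eq:eigen}
\tau(\theta\psi)=\theta(\gamma)\,\tau(\psi)\quad\text{for all }\psi\in R.
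\end{equation}
Averaging over the $e$ characters $\theta$, we obtain
$$\tau(\chi)=\tau\Big(\frac1e\sum_\theta\theta(\gamma)^{-1}\theta\chi\Big)=\tau(\mathbf 1_\gamma\cdot\chi),$$
where $\mathbf 1_\gamma$ is the characteristic function of the coset $\gamma\subset A$. This coset generates $A/G$, so it is exceptional, which means that $\mathbf 1_\gamma\cdot\chi=0$. Therefore $\tau(\chi)=0$. By \eqref{eq:first}, the integer $d$ is a unit in $\CO$, that is, $\ell\nmid d$.
\endproof

\begin{rk}
\label{rem2}
The hypothesis $\ell\nmid e$ was used only in \eqref{eq:eigen}. The Brauer trace does not detect a twist by a root of unity of $\ell$-power order. For general $e$, the argument therefore involves the values of $\chi$ on the prime-to-$\ell$ part of $\gamma$, and this coset need not be exceptional.
\end{rk}

\subsection{Proof of Corollary \ref{cor1}} \label{subsec3}

\proof
(i) Suppose that a prime $\ell$ divides both $d$ and $q-1$. By Theorem \ref{thm2} it divides $e$, which excludes the first case.

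If $e$ is a prime power, then $A/G$ is an $\ell$-group, and by \eqref{eq:orb} it permutes the nontrivial orbitals without fixed points. The cardinality of each of these orbitals has the form $ds$. The integer $s$ is constant on each $A/G$-orbit, and the sum of all the integers $s$ is $d-1$. Hence $d\equiv 1\pmod \ell$, a contradiction.

If $d$ is prime, then $d=\ell$ and $A$ is a subgroup of the symmetric group on $\ell$ letters. The transitive subgroup $G$ has order divisible by $\ell$, so $\ell\nmid e$, again a contradiction.

(ii) Write $k(\mu_{\ell^j})=k_m$. The exponent of $\ell$ in $m$ tends to infinity with $j$. Hence, for $j$ large, the constant field degree of $f$ over $k_m$, which is $e/\gcd(e,m)$, is prime to $\ell$. Suppose that $f$ permutes $k_m^n$, with $j$ large. Then $A_m$ is exceptional by Proposition \ref{prop1} (i). By Proposition \ref{prop1} (ii), the map $f$ permutes $k_{mr}^n$ for all $r\equiv 1\pmod e$, so it is exceptional over $k_m$. Since $\ell$ divides $q^m-1$, this contradicts Theorem \ref{thm2} for the ground field $k_m$.
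\endproof

\subsection{Proof of Theorem \ref{thm3}} \label{subsec4}

\proof
This proof does not use section \ref{sec3}. Introduce a variable $t$ of weight $1$, and let $g:\A^{n+1}\to\A^{n+1}$ be the map with components
$$g_i(x,t)=t^{d_i}f_i(t^{-w_1}x_1,\dots,t^{-w_n}x_n)\quad (1\leq i\leq n),\qquad g_{n+1}(x,t)=t.$$
It is equivariant for the actions of the multiplicative group with weights $(w_1,\dots,w_n,1)$ on the source and $(d_1,\dots,d_n,1)$ on the target. By hypothesis $g^{-1}(0)=\{0\}$. So $g$ is finite, and the weighted B\'ezout formula gives
\begin{equation}
\label{eq:bezout}
\deg g=\frac{d_1\cdots d_n}{w_1\cdots w_n}.
\end{equation}
Over $t\ne 0$, the map $g$ is isomorphic to the product of $f$ with the identity. Hence $f$ and $g$ have the same degree and the same groups $A$, $G$, $B$. By Proposition \ref{prop1} (ii), the map $g$ is bijective on $k$-points.

Let $V$ and $W$ be the subspaces of $k^{n+1}$ fixed by $\mu_{\ell^a}\subset\kb^\times$ in the source and in the target respectively. Then
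$$\dim V=|\{i~:~\ell^a\mid w_i\}|,\qquad \dim W=|\{i~:~\ell^a\mid d_i\}|.$$
Clearly $g$ maps $V$ injectively into $W$. We claim that $g(V)=W$.

Let $y\in W$, and let $z\in k^{n+1}$ be its unique rational preimage. The stabilizer of $z$ in $\mu_{\ell^a}$ is $\mu_{\ell^b}$ for some $b\leq a$. Suppose that $b<a$, and choose $\zeta\in\kb$ of order $\ell^{b+1}$. Since $\ell$ divides $q-1$, we have $\zeta^{q-1}\in\mu_{\ell^b}$, and therefore $\zeta^q\cdot z=\zeta\cdot z$. So $\zeta\cdot z$ is a $k$-point. It is different from $z$, and $g(\zeta\cdot z)=\zeta\cdot y=y$. This contradiction shows that $z\in V$, and proves the claim.

Thus $\dim V=\dim W$, which is the first assertion. Summing over $a\geq 1$, we see that the exponent of $\ell$ in \eqref{eq:bezout} is zero.
\endproof

The following example shows that in Theorem \ref{thm2} it is not enough for the source to be an affine space.

\begin{ex}
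\label{ex1}
Let $\ell$ be an odd prime dividing $q-1$. Choose coordinates $z,z'$ on $X=\A^2$ which are defined over $k_2$ and conjugate over $k$. The group $\mu_\ell$ acts by $(z,z')\mapsto(\zeta z,\zeta^{-1}z')$. The quotient map
$$X\to Y=\{uu'=v^\ell\},\qquad (z,z')\mapsto(z^\ell,z'^\ell,zz'),$$
is finite of degree $\ell$ and is defined over $k$, the coordinates $u,u'$ being conjugate. Frobenius acts on $G=\Z/\ell$ by inversion. So $e=2$, the group $A$ is dihedral, and each element of $A_1$ is a reflection, with exactly one fixed point in $S$. Hence $X(k_m)\to Y(k_m)$ is bijective for all odd $m$, although $\ell\nmid e$.
\end{ex}

\section{Construction of exceptional maps of given degree} \label{sec5}

It remains to prove parts (ii) and (iii) of Theorem \ref{thm1}. Let us say that a morphism over $k$ has property $(*)$ if there is an integer $M\geq 1$ such that it is bijective on $k_m$-points for all $m\equiv 1\pmod M$. This property is preserved by composition and by products with identity maps, and separable degrees multiply under composition.

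The first step is to turn rational functions into polynomial maps of the plane.

\begin{prop}
\label{prop4}
Let $\rho:\PP^1\to\PP^1$ be a separable map with property $(*)$, such that $\rho(\infty)=\infty$. Then there is a separable polynomial map $f:\A^2\to\A^2$ with property $(*)$, having the same degree and the same constant field degree as $\rho$.
\end{prop}

\proof
Write $\rho=P/Q$, with $P,Q\in k[y]$ coprime, and set
\begin{equation}
\label{eq:plane}
f(x,y)=\Big(y+xQ(y),~~P(y)\,\frac{Q(y+xQ(y))}{Q(y)}\Big).
\end{equation}
This is a polynomial map, since $Q(y+xQ(y))$ is divisible by $Q(y)$. It is the composite of the three maps
$$(x,y)\mapsto(y+xQ(y),y),\qquad (u,y)\mapsto(u,\rho(y)),\qquad (u,v)\mapsto(u,Q(u)v).$$
The first and the last are birational, which gives the assertions on separability and on degrees. If $\rho$ permutes $\PP^1(k_m)$, then $Q$ has no root in $k_m$, because $\rho(\infty)=\infty$. In this case each of the three maps permutes $k_m^2$.
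\endproof

The rational functions in the next lemma are all classical. Those used for $\ell\mid q-1$ are due to R\'edei \cite{R}, and for those coming from elliptic curves we refer to \cite{GMS}.

\begin{lem}
\label{lem2}
There are maps $\rho$ as in Proposition \ref{prop4} of every odd prime degree $\ell$, and of degree $4$. If $q$ is even, there is also one of degree $8$.
\end{lem}

\proof
If $\ell\ne p$ and $\ell\nmid q-1$, take $\rho(y)=y^\ell$ and $M=\ell-1$. If $\ell=p$, take $\rho(y)=y^p-cy$, where $c\in k^\times$ has norm different from $1$ in $\FF_p$. For $m\equiv 1\pmod{p-1}$, the element $c$ is not a $(p-1)$-st power in $k_m$, so the additive map $\rho$ is injective on $k_m$.

If $\ell\mid q-1$, choose $\delta\in k_2\setminus k$. For odd $m$, the coordinate $z=(y-\delta)/(y-\delta^q)$ identifies $\PP^1(k_m)$ with $\mu_{q^m+1}$, the point $\infty$ corresponding to $z=1$. The map $z\mapsto z^\ell$ is defined over $k$ in the coordinate $y$, and it permutes $\mu_{q^m+1}$ because $\ell\nmid q^m+1$.

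Suppose that $q$ is odd. The map $y\mapsto y^3-y$ is not injective on $k$, hence not surjective, so there is an irreducible cubic $C(y)=y^3-y-b$ in $k[y]$. Let $\rho$ be the map of degree $4$ induced on the $y$-line by multiplication by $2$ on the elliptic curve $w^2=C(y)$. Every point of $\PP^1(k_m)$ is the image of a point of this curve on which the Frobenius of $k_m$ acts by $+1$ or by $-1$. For each sign these points form a finite group, which has no element of order $2$ if $3\nmid m$. Hence $\rho$ is surjective on $\PP^1(k_m)$ for such $m$.

Suppose finally that $q$ is even, and let $r=3$ or $r=7$. By the normal basis theorem, $k_r$ contains a copy of $\FF_2[T]/(T^r-1)$, with $T$ acting as $y\mapsto y^q$. This contains a simple submodule $V$, of order $4$ if $r=3$ and of order $8$ if $r=7$. The polynomial $\rho(y)=\prod_{v\in V}(y-v)$ is additive and separable, and has coefficients in $k$. It has no nonzero root in $k_m$ when $r\nmid m$.
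\endproof

To reach the degree $8$ in odd characteristic we use an isogeny of tori.

\begin{prop}
\label{prop5}
If $q$ is odd, there is a polynomial map $\A^7\to\A^7$ of separable degree $8$ with property $(*)$.
\end{prop}

\proof
Let $\Phi=1+T+\dots+T^6$. Define a polynomial $a(T)=\sum_i a_iT^i$ with nonnegative integer coefficients by
$$a(T)=\begin{cases}
(T+T^2+T^4)(1+T+T^2+T^3+T^4)+\frac{p^6-15}{7}\,\Phi & \text{ if } p\ne 7,\\
7(T+T^2+T^4)+4\Phi & \text{ if } p=7.
\end{cases}$$
Then $a(1)$ equals $p^6$ in the first case and $7^2$ in the second. Let $\xi\in\overline\Q$ be a primitive seventh root of unity. The element $\xi+\xi^2+\xi^4=(-1\pm\sqrt{-7})/2$ has norm $8$ from $\Q(\xi)$ to $\Q$, and $1+\xi+\dots+\xi^4$ is a unit. It follows that the order of the ring
$$\Lambda=\Z[T]/(T^7-1,~a(T))$$
is $8$ times a power of $p$. Its $2$-primary part is the field $\FF_8$, in which $T$ has multiplicative order $7$.

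Regard $\A^7$ as the Weil restriction of $\A^1$ from $k_7$ to $k$. Over $k_7$ it has coordinates $z_r$, for $r\in\Z/7$, which are permuted cyclically by Frobenius. The monomial map
$$f:(z_r)_r\mapsto\Big(\prod_i z_{r+i}^{a_i}\Big)_r$$
is defined over $k$. On the torus $\mathbb T=\{\prod_r z_r\ne0\}$ it is an isogeny, whose kernel has character group $\Lambda$. So this kernel has $8$ geometric points, and $f$ has separable degree $8$.

Let $7\nmid m$. The Frobenius of $k_m$ acts on $\Lambda$ as $T^{\pm m}$, and trivially on $\mu_2$. Hence it fixes no point of the kernel other than the identity, and $f$ permutes the finite group $\mathbb T(k_m)$. Moreover $\A^7(k_m)=k_7\otimes_k k_m$ is a field, so it is the union of $\mathbb T(k_m)$ and the origin. Since $f(0)=0$, the map $f$ permutes $\A^7(k_m)$.
\endproof

\subsection{Proof of Theorem \ref{thm1} (ii) and (iii)} \label{subsec5}

\proof
A positive integer $d\not\equiv 2\pmod 4$ is a product of odd primes, of factors $4$, and of at most one factor $8$. The factor $8$ is needed only when the exponent of $2$ in $d$ is odd. By Proposition \ref{prop4} and Lemma \ref{lem2}, each of these factors is the degree of a separable map of $\A^2$ with property $(*)$, except for the factor $8$ when $q$ is odd. Composing these maps, and taking the product with the identity of $\A^{n-2}$, we get (iii). For (ii) we use in addition the map of Proposition \ref{prop5}.
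\endproof

\begin{ex}
\label{ex2}
Let $C(y)=y^3-y-1$. The duplication formula on the curve $w^2=C(y)$ is
$$y\mapsto \frac{y^4+2y^2+8y+1}{4\,C(y)}.$$
Omitting the factor $4$, the formula \eqref{eq:plane} gives the map with integer coefficients
$$f(x,y)=\Big(y+xC(y),~~(y^4+2y^2+8y+1)\,\frac{C(y+xC(y))}{C(y)}\Big).$$
It permutes $\FF_q^2$ for every odd $q$ such that $C$ is irreducible over $\FF_q$. Over such a field $f$ is exceptional and separable of degree $4$. Here $G$ is the group of translations by the points of order dividing $2$, and $e=3$. The prime $\ell=2$ divides both $d$ and $q-1$, and does not divide $e$. So $f$ satisfies all the hypotheses of Theorem \ref{thm2} except finiteness, and the conclusion fails.
\end{ex}

\end{document}
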